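\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\undt}{\underline{\smash{\Z/2}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Splitting complexes of $\protect\undt$-modules]
{A short proof of the splitting theorem for complexes of
$\protect\undt$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the group $C_2$, Dugger, Hazel, and May showed that a perfect
complex over the constant Mackey ring $\undt$ breaks up into disks and
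three explicit families of ``strands''.  We give a self-contained proof
whose main argument takes about a page.  Starting from one well-chosen
element we build a strand by moving down the complex, and then build
its complement by moving back up.  A single construction handles all
three families, and it uses only elementary linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bredon homology with coefficients in a Mackey ring is computed by chain
complexes of modules over that ring, and so one would like to know what
these complexes look like.  For the group $C_2$ and the constant Mackey
ring $\undt$ the answer was found by Dugger, Hazel, and May \cite{DHM}.
Call a complex \textbf{perfect} if it is bounded and its terms are
finitely-generated projectives.  There are two basic projectives, $F$
and $H$, and from them one forms complexes $A_k$, $B_r$, and $H(j)$
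that have at most one $F$ or $H$ in each degree (see
Section~\ref{se:complexes}).  For a module $M$, the disk $\bD(M)$ is
the two-term complex given by the identity of $M$.

\begin{thm}[Dugger--Hazel--May]
\label{th:main}
Let $P$ be a perfect complex of $\undt$-modules.  Then $P$ is
isomorphic, as a chain complex, to a finite direct sum in which each
summand is a shift of $\bD(F)$, $\bD(H)$, $A_k$, $B_r$, or $H(j)$, for
some $k,r\geq 0$ or $j\in\Z$.
\end{thm}

This is \cite[Theorem 1.1]{DHM}.  It underlies the computations of the
Picard group and the Balmer spectrum in that paper, as well as the
classification of finite $H\undt$-modules.  The original proof assumes
that a truncation of $P$ has been split and then clears the next
differential in five stages, one for each kind of summand.  Once the
disks are gone, each stage picks a shortest or a longest strand among
several competitors and changes bases along its whole length.

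Our proof only ever looks at one strand.  We first replace $P$ by a
complex of modules over $\Z/2[u]/(u^2)$, and quickly reduce to the case
$ud=0$.  The key is then to take an element $x$ with $ux=0$ and
$dx\neq 0$ in the \emph{lowest} degree where one exists.  Following $x$
down the complex, with arbitrary choices along the way, traces out a
strand.  We construct a complement from the bottom up, and the only
thing that could obstruct this is another such element in a lower
degree.  If there is no such $x$ at all, the same construction works
starting from the top of the complex.  Like the original, this proof is
an algorithm.

\begin{remark}
There are other ways to approach Theorem~\ref{th:main}.  The
introduction of \cite{DHM} outlines an argument of Wilson for the
derived category version, using the Tate square.  Grevstad and May
\cite{GM} point out that $\undt$-modules are modules over a gentle
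algebra, and the derived categories of such algebras were described by
Bekkert and Merklen \cite{BM} by means of a matrix problem.  Both
approaches draw on substantial theory.

The most elementary alternative we know is to imitate the decomposition
of double complexes into squares and zigzags \cite{KQ,S}.  One removes
the copies of $\bD(F)$, converts what is left into a representation of
a quiver of type $A$, decomposes this into intervals by Gabriel's
theorem \cite{G}, and converts back.  The work then lies in Gabriel's
theorem.  Ringel's short proof of it \cite{R} decomposes the
restrictions to several subquivers by induction, contracts to three
vertices, and treats three orientations.  The recent proof of Chu,
Kaji, and Kang \cite{CKK} orders the intervals by the maps between
them, and then shortens a redundant spanning family by cutting and
regluing.  Steps 2--4 in Section~\ref{se:proof} replace both Gabriel's
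theorem and the two conversions.  They require no decomposed
truncation, no ordering of strands, and no maps between strands.
\end{remark}

\begin{remark}
Several of our ingredients are borrowed.  The passage to
$\Z/2[C_2]$-modules is noted in \cite[Section 4]{DHM}, where it is
credited to Balmer.  Removing free disks at the outset is a standard
move, made in \cite{DHM}, \cite{K}, and \cite{S}.  For complexes of
free modules, where the only strands are the $A_k$, the splitting was
proved earlier by Kiessling \cite[Lemma 5.2]{K}.  Finally, the general
plan of producing one chain of vectors and then an invariant complement
is familiar from proofs of the Jordan normal form, such as Pt\'ak's
\cite{P}.  What we add is the choice of starting element and the
construction of the complement that it makes possible.  None of the
results just cited is used below.
\end{remark}

\subsection{Organization of the paper}
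Section~\ref{se:background} passes from Mackey functors to ordinary
modules.  Section~\ref{se:complexes} defines strands and reduces
Theorem~\ref{th:main} to finding a single summand.  That summand is
constructed in Section~\ref{se:proof}.

\subsection{Notation and terminology}
Differentials lower degree by one, and $\Sigma$ shifts a complex up by
one.  We write $t$ for the generator of $C_2$, and put $u=1+t$ and
\[ R=\Z/2[C_2]=\Z/2[u]/(u^2). \]
A nonzero cyclic module $Rx$ is isomorphic to $R$ if $ux\neq 0$, and to
$R/u$ if $ux=0$.

\section{Background on \texorpdfstring{$\protect\undt$}{Z/2}-modules}
\label{se:background}

In this section we recall the definitions and explain why a perfect
complex is determined by its underlying complex of $R$-modules.

\medskip

A $\undt$-module $M$ consists of $\Z/2$-vector spaces $M_\Theta$ and
$M_\bullet$ with linear maps $t\colon M_\Theta\to M_\Theta$,
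$p_*\colon M_\Theta\to M_\bullet$, and
$p^*\colon M_\bullet\to M_\Theta$, subject to
\[ t^2=1,\qquad tp^*=p^*,\qquad p_*t=p_*,\qquad p^*p_*=1+t,\qquad
p_*p^*=0. \]
It is finitely-generated when both spaces have finite dimension.  Note
that $M_\Theta$ is an $R$-module.  In the other direction, an
$R$-module $V$ has a fixed-point Mackey functor $\Phi(V)$ given by
\[ \Phi(V)_\Theta=V,\qquad \Phi(V)_\bullet=\ker(u\colon V\to V),\qquad
p_*=u,\qquad p^*=\text{inclusion}. \]
The functor $\Phi$ is additive.

Set $F=\Phi(R)$ and $H=\Phi(R/u)$.  These are the free modules, in the
sense that evaluation at $1$ gives $\Hom(F,M)\cong M_\Theta$ and
$\Hom(H,M)\cong M_\bullet$.  So every finitely-generated module is a
quotient of a finite sum of copies of $F$ and $H$, and every
finitely-generated projective is a retract of such a sum.  We write $p$
for the unique nonzero maps $F\to H$ and $H\to F$.  They are obtained
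by applying $\Phi$ to the projection $R\to R/u$ and to the map
$R/u\to R$ sending $1$ to $u$.

\begin{prop}
\label{pr:underlying}
If $P$ is a perfect complex then $P\cong\Phi(P_\Theta)$ as chain
complexes.
\end{prop}

\begin{proof}
There is a natural map $M\to\Phi(M_\Theta)$, given by the identity on
$M_\Theta$ and by $p^*$ on $M_\bullet$.  It is an isomorphism for $F$
and $H$, hence for retracts of finite sums of these, and hence for each
term of $P$.  By naturality it commutes with the differentials.
\end{proof}

\section{Complexes and strands}
\label{se:complexes}

Here we list the complexes in Theorem~\ref{th:main} and give a single
description that covers all of them except $\bD(F)$.

\medskip

For $k,r\geq 0$ and $j>0$ the complexes are as follows, with every
unlabeled arrow equal to $1+t$:
\[
\begin{array}{rll}
A_k\colon & F\lra\cdots\lra F
  & \text{in degrees } k,\dots,0,\\[3pt]
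H(j)\colon & F\lra\cdots\lra F\stackrel{p}{\lra}H
  & \text{in degrees } 0,\dots,-j,\\[3pt]
H(-j)\colon & H\stackrel{p}{\lra}F\lra\cdots\lra F
  & \text{in degrees } j,\dots,0,\\[3pt]
B_r\colon & H\stackrel{p}{\lra}F\lra\cdots\lra F\stackrel{p}{\lra}H
  & \text{in degrees } 0,\dots,-(r+2).
\end{array}
\]
In addition, $H(0)$ is the module $H$ placed in degree $0$.

\begin{defn}
\label{de:strand}
A \textbf{strand} is a complex $Rx_n\to Rx_{n-1}\to\cdots\to Rx_m$ of
nonzero cyclic $R$-modules, with $n\geq m$, such that for $m<i\leq n$
\[
dx_i=\begin{cases}
ux_{i-1} & \text{if $ux_{i-1}\neq 0$,}\\
x_{i-1} & \text{if $ux_{i-1}=0$.}
\end{cases}
\]
In either case $dx_i$ is nonzero and spans the kernel of $u$ on
$Rx_{i-1}$.
\end{defn}

\begin{prop}
\label{pr:strands}
If $S$ is a strand then $\Phi(S)$ is isomorphic to a shift of $\bD(H)$
or of some $A_k$, $B_r$, or $H(j)$.
\end{prop}

\begin{proof}
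If $m<i<n$ then $ux_i\neq 0$, since otherwise $dx_i=ddx_{i+1}=0$.  So
the interior terms of $\Phi(S)$ are copies of $F$, and the maps are
determined by Definition~\ref{de:strand}.  Let $\ell=n-m$.  If the top
and bottom terms are $(F,F)$, $(F,H)$, or $(H,F)$, we get a shift of
$A_\ell$, $H(\ell)$, or $H(-\ell)$, respectively.  If they are $(H,H)$
we get a shift of $H(0)$, $\bD(H)$, or $B_{\ell-2}$, according as
$\ell=0$, $\ell=1$, or $\ell\geq 2$.
\end{proof}

The next result is proved in Section~\ref{se:proof}.

\begin{thm}
\label{th:summand}
Every nonzero bounded complex $C$ of $R$-modules is a direct sum
$S\oplus T$ of subcomplexes, where $S$ is a strand or a shift of
$\bD(R)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:summand} and induction on total dimension,
$P_\Theta$ is a finite direct sum of strands and shifts of $\bD(R)$.
Apply $\Phi$, which takes $\bD(R)$ to $\bD(F)$, and use
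Propositions~\ref{pr:underlying} and~\ref{pr:strands}.
\end{proof}

\section{Proof of the splitting theorem}
\label{se:proof}

We now prove Theorem~\ref{th:summand}.  The only fact about $R$-modules
that we need is the following standard one.

\begin{lemma}
\label{le:cyclic}
If $V$ is an $R$-module and $x\in V\setminus uV$, then $Rx$ is a direct
summand of $V$.
\end{lemma}

\begin{proof}
If $ux=0$, any hyperplane containing $uV$ but not $x$ is a
complementary submodule.  If $ux\neq 0$, choose a linear functional
$\lambda$ on $V$ with $\lambda(x)=0$ and $\lambda(ux)=1$.  The map
$v\mapsto\lambda(uv)x+\lambda(v)ux$ commutes with $u$ and fixes $x$, so
it is a retraction onto $Rx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:summand}]
In degrees where $S$ vanishes we always take $T_i=C_i$.

\medskip

\noindent\emph{Step 1: Reduce to $ud=0$.}
Suppose $udx\neq 0$ for some $x\in C_n$.  Then $d\colon Rx\to R\,dx$ is
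an isomorphism of free modules, and we take this disk for $S$.  Since
$u^2=0$ we have $dx\notin uC_{n-1}$, so Lemma~\ref{le:cyclic} gives
$C_{n-1}=R\,dx\oplus T_{n-1}$.  Put $T_n=d^{-1}(T_{n-1})$.  This is the
kernel of a map $C_n\to R\,dx$ that is an isomorphism on $Rx$, so
$C_n=Rx\oplus T_n$.  As $T_n$ contains $dC_{n+1}$, the modules $T_i$
form a subcomplex and we are done.  From now on assume $ud=du=0$.

\medskip

\noindent\emph{Step 2: Choose a starting element.}
Call a degree $i$ \textbf{good} if every element of $C_i$ killed by $u$
is also killed by $d$.
\begin{enumerate}
\item[(a)] If some degree is not good, let $n$ be the lowest one, and
choose $x_n\in C_n$ with $ux_n=0$ and $dx_n\neq 0$.  Then
$x_n\notin uC_n$, because $du=0$.
\item[(b)] If all degrees are good, let $n$ be the highest degree with
$C_n\neq 0$, and choose any $x_n\in C_n\setminus uC_n$.  This is
possible because $u^2=0$.
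\end{enumerate}

\medskip

\noindent\emph{Step 3: Go down to build the strand.}
As long as $dx_i\neq 0$, let $x_{i-1}\in C_{i-1}$ be any solution of
$ux_{i-1}=dx_i$ if one exists, and otherwise let $x_{i-1}=dx_i$.  In
the first case $ux_{i-1}\neq 0$, in the second $ux_{i-1}=udx_i=0$, and
in both $x_{i-1}\notin uC_{i-1}$.  Since $C$ is bounded we reach an
$m\leq n$ with $dx_m=0$.  The modules $S_i=Rx_i$ for $m\leq i\leq n$
form a subcomplex $S$, and it is a strand.

\medskip

\noindent\emph{Step 4: Go up to build the complement.}
Since $x_m\notin uC_m$, Lemma~\ref{le:cyclic} gives
$C_m=S_m\oplus T_m$.  Suppose that $m<i\leq n$ and that
$C_{i-1}=S_{i-1}\oplus T_{i-1}$, and consider the submodule
$K_i=d^{-1}(T_{i-1})$ of $C_i$.  We claim that
\begin{equation}
\tag{$*$}
S_i+K_i=C_i \qquad\text{and}\qquad S_i\cap K_i=R\,ux_i.
\end{equation}
For $c\in C_i$ we have $udc=0$, so the $S_{i-1}$-component of $dc$ is
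killed by $u$.  It therefore equals $\alpha\,dx_i$ for a scalar
$\alpha$, and then $c-\alpha x_i\in K_i$.  This proves the first
equality.  The second holds because $ux_i\in K_i$ (it is a cycle),
whereas $x_i\notin K_i$ (its boundary is a nonzero element of
$S_{i-1}$).

Next we write $K_i=R\,ux_i\oplus T_i$.  If $ux_i=0$, take $T_i=K_i$.
If $ux_i\neq 0$ then degree $i$ is good, by the choice made in Step~2.
An equation $ux_i=uc$ with $c\in K_i$ would thus give
$dx_i=dc\in T_{i-1}$, contradicting $x_i\notin K_i$.  So
$ux_i\notin uK_i$, and Lemma~\ref{le:cyclic} applied to $ux_i\in K_i$
supplies $T_i$.  In both cases ($*$) gives $C_i=S_i\oplus T_i$, and
$dT_i\subseteq T_{i-1}$ because $T_i\subseteq K_i$.

To see that $T$ is a subcomplex it remains to check that
$dC_{n+1}\subseteq T_n$.  In case (a) we have $n>m$ and $ux_n=0$, so
$T_n=K_n$ contains every cycle.  In case (b) we have $C_{n+1}=0$.
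\end{proof}

\begin{example}
The following complex shows why we start in the lowest degree that is
not good.  It underlies the cofiber of the map $\theta$ studied in
\cite[Section 4]{DHM}.  Let $C$ be
\[ Ra\lra Rb\oplus Rc\lra Re,\qquad da=ub,\quad db=dc=ue, \]
in degrees $2,1,0$, where $Rb$ and $Re$ are free and $ua=uc=0$.  Here
$ud=0$, and degrees $1$ and $2$ are not good.  Steps 2 and 3 allow us
to take $x_1=c$ and $x_0=e$.  Step 4 then gives $T_0=0$,
$T_1=K_1=R(b+c)$, and $T_2=Ra$.  Since $da=u(b+c)$, we find
$\Phi(C)\cong H(-1)\oplus\Sigma H(-1)$.

Starting from $a$ instead, we could have been led to the strand
$Ra\to Rb\to Re$.  A complement to this strand would have to be spanned
by $c$ or by $c+ub$, and neither is a cycle.
\end{example}

\begin{remark}
Every choice in the proof is made by solving linear equations or by
extending a basis.  Repeating the four steps on $T$ is therefore an
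algorithm that produces the isomorphism of Theorem~\ref{th:main}, and a
summand is never altered once it has been found.
\end{remark}

\end{document}
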